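\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newenvironment{proofc}{{\noindent \textit{Proof of Claim.}}}{\hfill $\Box$\bigskip}

\begin{document}

\title{Set-Colourings of Complete Graphs at the Plotkin Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give every edge of $K_n$ a set of $s$ colours out of $r$, and let $R(q+1;r,s)$ be the least $n$ which forces a $K_{q+1}$ whose edges share a colour. Error-correcting codes show that $R(q+1;r,s) \ge A_q(r,s)+1$. Conlon, Fox, Pham and Zhao suggested that equality holds when $s$ is close to $(1-\frac1q)r$. We prove that $R(q+1;r,s) \le qr+1$ when $s=(1-\frac1q)r$ and either $q \in \{3,4\}$ or $r \ge 1000q$. For every prime power $q$ this gives equality, and the exact Ramsey number, for infinitely many $r$. We also show that the suggestion is false in general: for $q=2$ and $s = \frac r2+1$ it fails by a constant factor for infinitely many $r$.
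\end{abstract}

\section{Introduction}

All graphs below are finite and simple. A \emph{$q$-ary code of length $r$ and distance $s$} is a set of words of length $r$ over an alphabet of $q$ letters, any two of which differ in at least $s$ positions. We write $A_q(r,s)$ for the largest size of such a code. Two random words differ in $(1-\frac1q)r$ positions on average, and a classical theorem says that codes are small once $s$ reaches this threshold.

\begin{theorem}[Plotkin \cite{Pl}, see also \cite{vL}]\label{plotkin}
If $s > (1-\frac1q)r$, then $A_q(r,s) \le \frac{qs}{qs-(q-1)r}$. If $s = (1-\frac1q)r$, then $A_q(r,s) \le qr$.
\end{theorem}

Our subject is a Ramsey-theoretic relaxation of codes. An \emph{$(r,s)$-colouring} of $K_n$ assigns to every edge a set of $s$ colours from a palette of size $r$. A clique is \emph{monochromatic} if some colour appears on all of its edges. The \emph{set-colouring Ramsey number} $R(q+1;r,s)$ is the least $n$ for which every $(r,s)$-colouring of $K_n$ has a monochromatic $K_{q+1}$. Given a code, we may colour each pair of words with $s$ of the positions in which they differ. Every colour class is then $q$-partite, and so, as observed in \cite{CFHMSV},
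\begin{equation}\label{codes}
R(q+1;r,s) \ge A_q(r,s)+1.
\end{equation}

The case $s=1$ gives the usual multicolour Ramsey numbers, and the case $s=r-1$ was studied by Erd\H{o}s and Szemer\'edi \cite{ES}. See \cite{ACMMM, CFHMSV} for the history and for general bounds. Conlon, Fox, Pham and Zhao \cite{CFPZ} proved an approximate converse to (\ref{codes}) near the threshold, and suggested that (\ref{codes}) may be an equality whenever $s$ is sufficiently close to $(1-\frac1q)r$. Equality is known for certain parameters above the threshold, where Tur\'an's theorem gives a tight upper bound \cite{CFHMSV}. At the threshold that argument gives no bound at all. There the case $q=2$ was treated in \cite{CFPZ}, where it is shown that $R(3;2s,s) \le 4s+1$ for $s>1$. For $q \ge 3$, the bound $qr+1$ was proved for $r=q \in \{3,4\}$ by Erd\H{o}s and Gy\'arf\'as \cite{EG} and for $r=q=5$ by Xia and Szeider \cite{XS}. We extend Plotkin's bound to set-colourings for every clique size.

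\begin{theorem}\label{main1}
Let $q \ge 3$, let $r$ be a positive multiple of $q$, and let $s = (1-\frac1q)r$. If $q \le 4$ or $r \ge 1000q$, then $R(q+1;r,s) \le qr+1$.
\end{theorem}

\begin{corollary}\label{maincor}
If, in addition, $q$ and $r$ are powers of the same prime, then
\[ R(q+1;r,s) = A_q(r,s)+1 = qr+1. \]
\end{corollary}

Theorem \ref{main1} is tight whenever some code meets Plotkin's bound, and the corollary comes from the generalized Hadamard codes \cite{MaS}. To construct these, let $\phi$ be an additive homomorphism from $\mathbb{F}_r$ onto $\mathbb{F}_q$, and take the $qr$ words $(\phi(ax)+b)_{x \in \mathbb{F}_r}$ with $a \in \mathbb{F}_r$ and $b \in \mathbb{F}_q$. Two such words agree in exactly $r/q$ positions if their values of $a$ differ, and otherwise they agree nowhere.

In contrast, the proposed equality can fail when $s$ exceeds the threshold by just one.

\begin{theorem}\label{counter}
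Let $M$ be a power of $2$, let $r = 28M-4$, and let $s = \frac r2+1$. Then
\[ A_2(r,s) \le \tfrac{28}{3}M \qquad \mbox{and} \qquad 10M \le R(3;r,s)-1 < \tfrac{21}{2}M. \]
\end{theorem}

The colouring behind this theorem combines the two pentagons of $K_5$ with a binary code. Hadamard matrices of orders $12$ and $28$ exist \cite{Pa}. Let $B$ consist of five rows of the former, indexed by $\mathbb{Z}_5$, and let $C$ consist of ten rows of the latter, indexed by $\mathbb{Z}_5 \times \{\pm1\}$. Let $D$ be a Hadamard matrix of order $M$ whose first column is all ones. Our vertices are the $10M$ triples $(a,\epsilon,u) \in \mathbb{Z}_5 \times \{\pm1\} \times \{1,\ldots,M\}$. The \emph{cut} of a $\pm1$-valued function on the vertices is the set of pairs on which it takes both values. There are four types of colours.
\begin{enumerate}
\item For $i=1,2$, one colour appears on the pairs whose first coordinates differ by $\pm i$.
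\item For $c \in \mathbb{Z}_5$ and $\eta = \pm1$, one colour appears on the cut of the function which sends $(a,\epsilon,u)$ to $\eta\epsilon$ if $a=c$, to $1$ if $a-c = \pm1$, and to $-1$ if $a-c=\pm2$.
\item For $1 \le j \le 12$, one colour appears on the cut of $(a,\epsilon,u) \mapsto \epsilon B_{a,j}$.
\item For $1 \le j \le 28$ and $2 \le \ell \le M$, one colour appears on the cut of $(a,\epsilon,u) \mapsto C_{(a,\epsilon),j} D_{u,\ell}$.
\end{enumerate}
This uses $2+10+12+28(M-1) = r$ colours. Each colour class is bipartite or a blow-up of a 5-cycle, so there is no monochromatic triangle. We check at the end of the paper that every pair receives at least $s$ colours.

Our proof of Theorem \ref{main1} adapts the packing argument that DeVos, McDonald and Montejano \cite{DMM} used for non-monochromatic triangles. They take a maximum family of disjoint non-monochromatic two-edge paths. Each path forces many edges to be absent, while maximality makes the rest of the graph homogeneous. We pack edges which prevent one colour class from being $q$-partite. Each of them forces that colour to be absent from many pairs, and the other colours cannot afford this. We also borrow the choice of an extreme colour and the use of Brooks' theorem from \cite{EG}, and the cliques of private neighbours from Fajtlowicz \cite{Fa}. A stability form of Tur\'an's theorem was already applied to this problem in \cite{CFPZ}.

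The examples in Theorem \ref{counter} lie above the threshold, and we do not know whether there are similar ones at or just below it. We expect that the restriction on $r$ in Theorem \ref{main1} is unnecessary.

\begin{conjecture}\label{cjt}
If $q \ge 3$ divides $r$, then $R(q+1;r,(1-\frac1q)r) \le qr+1$.
\end{conjecture}

The case $r=q$ is the conjecture of Erd\H{o}s and Gy\'arf\'as \cite{EG} on balanced colourings, which our argument does not settle.

\section{The Proofs}

Let $G=(V,E)$ be a graph. We write $\alpha(G)$ for its independence number and $N[v]$ for the set consisting of $v$ and its neighbours. For $J \subseteq V$ we put $N[J] = \bigcup_{v \in J} N[v]$. For disjoint $X,Y \subseteq V$, the numbers of edges inside $X$ and between $X$ and $Y$ are denoted by $e(X)$ and $e(X,Y)$. A \emph{weighting} is a function $x : V \to [0,\infty)$, and we define
\[ |x| = \sum_{v \in V} x_v, \qquad \|x\|^2 = \sum_{v \in V} x_v^2, \qquad w_G(x) = \|x\|^2 + 2\sum_{uv \in E} x_ux_v. \]

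We call on two classical results. The theorem of Motzkin and Straus \cite{MoS} states that $w_G(x) \ge |x|^2/\alpha(G)$ for every weighting $x$. Brooks' theorem \cite{Br} states that, for $r \ge 3$, a graph with maximum degree at most $r$ and no $K_{r+1}$ has a proper vertex colouring with $r$ colours. The following lemma reduces our problem to one about a single graph.

\begin{lemma}\label{thelemma}
Let $s = (1-\frac1q)r$, and suppose that $K_{qr+1}$ has an $(r,s)$-colouring with no monochromatic $K_{q+1}$. Then there is a graph $G$ with $qr+1$ vertices, average degree at most $r$ and $\alpha(G) \le q$, in which every weighting $x$ satisfies
\begin{equation}\label{sparse}
w_G(x) \le s\|x\|^2 + \tfrac1q |x|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_i$ be the graph formed by the pairs which do \emph{not} receive colour $i$. Then $\alpha(G_i) \le q$, and every pair lies in exactly $r-s = r/q$ of the $r$ graphs $G_i$. Hence one of them, say $G=G_1$, contains at most a $\frac1q$ fraction of all pairs, and so has average degree at most $r$. For every weighting $x$ we have
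\[ \sum_{i=1}^r w_{G_i}(x) = r\|x\|^2 + \tfrac rq \left( |x|^2 - \|x\|^2 \right) = s\|x\|^2 + \tfrac rq |x|^2. \]
By the Motzkin--Straus theorem, each of the $r-1$ terms with $i \ge 2$ is at least $\frac1q|x|^2$. Subtracting these terms gives (\ref{sparse}).
\end{proof}

By the lemma, Theorem \ref{main1} follows from the next statement.

\begin{theorem}\label{main2}
Let $q$, $r$ and $s$ be as in Theorem \ref{main1}. Let $G=(V,E)$ be a graph with $n = qr+1$ vertices and average degree at most $r$. If every weighting satisfies (\ref{sparse}), then $\alpha(G) > q$.
\end{theorem}

\begin{proof}
Assume instead that $\alpha(G) \le q$. The bound on the average degree says that
\begin{equation}\label{budget}
\sum_{v \in V} |N[v]| \le (r+1)n = 2rn - qr^2 + (q-1)r+1.
\end{equation}
We will use the following observation twice. If $\{v_1,\ldots,v_k\}$ is a maximum independent set in a graph, then the sets $N[v_i]$ cover all vertices, and the vertices which lie in $N[v_i]$ and in no other $N[v_j]$ form a clique. Indeed, two non-adjacent vertices of this kind could replace $v_i$. We call this the \emph{private clique} of $v_i$.

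\begin{claim}\label{cliques}
Every clique of $G$ has at most $r$ vertices. If $K$ is a clique with $r$ vertices, then every $v \notin K$ has at most $r/q$ neighbours in $K$.
\end{claim}

\begin{proofc}
Applying (\ref{sparse}) to the indicator function of a clique $K$ gives $(1-\frac1q)|K| \le s$, that is, $|K| \le r$. Now let $|K|=r$ and let $v \notin K$ have $d$ neighbours in $K$. Give weight $1$ to the vertices of $K$, weight $t>0$ to $v$, and weight $0$ to the rest. Then
\[ r^2 + 2dt + t^2 \le s(r+t^2) + \tfrac1q (r+t)^2. \]
The terms not involving $t$ cancel. Dividing by $2t$ and letting $t \to 0$ gives $d \le r/q$.
\end{proofc}

\begin{claim}\label{smallq}
We have $q \ge 5$, and hence $r \ge 1000q$.
\end{claim}

\begin{proofc}
Consider the pairs $(X,k)$, where $X \subseteq V$ and $k \ge 0$ is an integer, such that
\[ \alpha(G[X]) \le k, \qquad |X| > kr, \qquad |X| + 2e(X) \le 2r|X| - kr^2 + (q-1)r+1. \]
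By (\ref{budget}), the pair $(V,q)$ qualifies. Choose a pair with $|X|$ minimum and put $H=G[X]$. Claim \ref{cliques} implies that $k \ge 2$. For the rest of this claim, neighbourhoods and degrees are taken in $H$.

Let $v$ have minimum degree, let $d = |N[v]|$, and suppose that $d \le r$. The pair $(X \setminus N[v], k-1)$ satisfies the first two conditions. In the third, the left side has dropped by at least $d^2$ and the right side by $2rd-r^2 \le d^2$. This contradicts minimality, so $H$ has minimum degree at least $r$. Deleting a single vertex therefore preserves the third condition, and so minimality gives $|X|=kr+1$. The third condition now reads
\[ \sum_{v \in X} (\deg(v) - r) \le (q-k)r. \]
Thus $k \le q$, and the set $L$ of vertices of degree exactly $r$ satisfies $|L| > (2k-q)r$. By Claim \ref{cliques} and Brooks' theorem, $L$ contains an independent set of size at least $|L|/r > 2k-q$. This rules out $k=q$.

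Suppose that $H$ has a clique $K$ with $r$ vertices. By Claim \ref{cliques}, any $k$ vertices outside $K$ have at most $kr/q<r$ neighbours in $K$ in total, so $\alpha(H-K) \le k-1$. Then $(X \setminus K,k-1)$ satisfies all three conditions, which is impossible. Hence every clique of $H$ has at most $r-1$ vertices.

If $k=q-1$, then $L$ contains an independent set $\{v_1,\ldots,v_k\}$, which is maximum in $H$. The sets $N[v_i]$ cover $X$ and their sizes sum to $|X|+k-1$. So the $k$ private cliques contain at least $|X|-(k-1) > k(r-1)$ vertices, a contradiction. Therefore $2 \le k \le q-2$.

If $q \le 4$, this leaves only $q=4$ and $k=2$. In that case $L$ is nonempty, and a vertex of $L$ has exactly $r$ non-neighbours in $H$. These form a clique since $\alpha(H) \le 2$, which is again a contradiction.
\end{proofc}

Our next claim shows that $G$ is close to a disjoint union of $q$ cliques.

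\begin{claim}\label{stable}
There is a partition $V = A \sqcup P_1 \sqcup \cdots \sqcup P_q$ such that
\begin{itemize}
\item $|A| < 1.04q$,
\item every $P_i$ is a clique with $r-|A| < |P_i| \le r$, and
\item fewer than $(r/25)^2$ edges have their ends in two different sets $P_i$.
\end{itemize}
\end{claim}

\begin{proofc}
Put $U_1 = V$. While $U_i \neq \emptyset$, choose $v_i \in U_i$ whose degree in $G$ is as small as possible, and put $W_i = N[v_i] \cap U_i$ and $U_{i+1} = U_i \setminus W_i$. The chosen vertices are independent, so this stops after $k \le q$ steps. The sets $W_i$ partition $V$, and the choice of $v_i$ gives $\sum_i |W_i|\,|N[v_i]| \le \sum_{v} |N[v]|$. By (\ref{budget}),
\begin{align*}
(q-k)r^2 &+ \sum_{i=1}^k (|W_i|-r)^2 + \sum_{i=1}^k |W_i| \big( |N[v_i]| - |W_i| \big) \\
&= \sum_{i=1}^k |W_i|\,|N[v_i]| - 2rn + qr^2 \;<\; qr \;\le\; \frac{r^2}{1000}.
\end{align*}
Every term on the left is nonnegative. It follows that $k=q$, that $|W_i| > 0.968r$ for every $i$, and then that
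\[ \sum_{i=1}^q |N[v_i]| - n = \sum_{i=1}^q \big( |N[v_i]| - |W_i| \big) < \frac{qr}{0.968r} < 1.04q. \]

Let $P_i$ be the private clique of $v_i$, and let $A$ consist of the vertices which lie in at least two of the sets $N[v_i]$. The last inequality gives $|A|<1.04q$. By Claim \ref{cliques} we have $|P_i| \le r$ for all $i$, and therefore $|P_i| \ge n-|A|-(q-1)r > r-|A|$.

Finally, let $c$ be the number of edges between different sets $P_i$. Then $\sum_i |P_i|^2 + 2c \le \sum_v |N[v]|$. Since $|P_i|^2 \ge 2r|P_i|-r^2$, we also have $\sum_i |P_i|^2 \ge 2r(n-|A|)-qr^2$. Now (\ref{budget}) gives $2c < qr+2r|A|$, so $c < 1.54qr < (r/25)^2$.
\end{proofc}

Say that a set $J \subseteq V$ \emph{blocks} $P_i$ if $|P_i \setminus N[J]| < r/25$.

\begin{claim}\label{block}
Every independent set $J$ blocks at least $|J|$ of the cliques $P_i$.
\end{claim}

\begin{proofc}
Otherwise there are $q+1-|J|$ cliques $P_i$ which are not blocked by $J$. For each of them, choose a vertex of $P_i \setminus N[J]$ uniformly and independently at random. A given edge between two of these cliques has both ends chosen with probability at most $(25/r)^2$. By Claim \ref{stable}, the expected number of edges among the chosen vertices is less than $1$. So some choice extends $J$ to an independent set of size $q+1$, a contradiction.
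\end{proofc}

By Claim \ref{block}, we may assign each $v \in A$ to a clique $P_i$ which is blocked by $\{v\}$. Let $Q_i$ consist of $P_i$ and the vertices assigned to it. The sets $Q_1,\ldots,Q_q$ partition $V$, and $n_i = |Q_i|$ is at most $r+|A|$. Note also that
\begin{equation}\label{slack}
\tfrac{1}{25}r + |A| < \tfrac{1}{24}r.
\end{equation}

We call a pair of non-adjacent vertices in the same set $Q_i$ a \emph{gap}, and we let $g_i$ be the number of gaps in $Q_i$. Take a family $S_1,\ldots,S_m$ of pairwise disjoint gaps with $m$ as large as possible. Every gap meets $A$ because the sets $P_i$ are cliques, so $m \le |A|$.

\begin{claim}\label{gaps}
We have $\sum_i g_i \le \frac{1}{12}mr$. Moreover, for every $S_j$ there is an index $i$ such that $S_j \cap Q_i = \emptyset$ and $e(S_j,Q_i) \ge \frac{23}{24}r$.
\end{claim}

\begin{proofc}
A vertex of $Q_i$ has fewer than $r/25$ non-neighbours in $P_i$ and at most $|A|$ in $Q_i \setminus P_i$. By (\ref{slack}), it lies in at most $r/24$ gaps. By maximality, every gap contains one of the $2m$ vertices of $S_1 \cup \cdots \cup S_m$. This proves the first statement.

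By Claim \ref{block}, the gap $S_j$ blocks at least two cliques, so it blocks some $P_i$ with $S_j \cap Q_i = \emptyset$. Every vertex of $P_i \cap N[S_j]$ has a neighbour in $S_j$. Thus $e(S_j,Q_i) \ge |P_i| - r/25$, which is at least $\frac{23}{24}r$ by Claim \ref{stable} and (\ref{slack}).
\end{proofc}

For each $S_j$ fix one index as in Claim \ref{gaps}, and let $m_i$ be the number of sets $S_j$ with index $i$. For a given $i$, put weight $1$ on the vertices of $Q_i$, weight $\frac13$ on the $2m_i$ vertices of these gaps, and weight $0$ elsewhere. Inequality (\ref{sparse}) and Claim \ref{gaps} give
\[ n_i^2 - 2g_i + \tfrac{23}{36} r m_i \;\le\; s \left( n_i + \tfrac29 m_i \right) + \tfrac1q \left( n_i + \tfrac23 m_i \right)^2, \]
which rearranges to
\begin{equation}\label{oneclass}
\left( 1-\tfrac1q \right) n_i(n_i-r) \;\le\; 2g_i + m_i \left( \tfrac29 s + \tfrac{4}{3q} \left( n_i + \tfrac13 m_i \right) - \tfrac{23}{36}r \right).
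\end{equation}
The left side of (\ref{oneclass}) is at least $s(n_i-r)$, since $n_i(n_i-r) \ge r(n_i-r)$. For the right side, we have $n_i + \frac13 m_i \le r + \frac43|A| < r + \frac32 q$. Together with $q \ge 5$ this gives
\[ \tfrac29 s + \tfrac{4}{3q} \left( n_i + \tfrac13 m_i \right) < \tfrac29 r + \tfrac{10}{9q}r + 2 \le \tfrac49 r + 2. \]
Hence $s(n_i-r) \le 2g_i + m_i(2-\frac{7}{36}r)$. We sum this over $i$, using $\sum_i (n_i-r) = 1$ and Claim \ref{gaps}. Since $r > 72$, we obtain
\[ s \le \tfrac16 mr + m \left( 2-\tfrac{7}{36}r \right) = m \left( 2 - \tfrac{1}{36}r \right) \le 0. \]
This contradiction proves the theorem.
\end{proof}

It remains to verify the counterexample.

\begin{proof}[Proof of Theorem \ref{counter}]
Note that $s = 14M-1$ is odd. Appending a parity bit to every word of a binary code therefore raises its distance from $s$ to $s+1$. By Theorem \ref{plotkin},
\[ A_2(r,s) \le A_2(28M-3,14M) \le \tfrac{28}{3}M. \]

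Next consider distinct vertices $(a,\epsilon,u)$ and $(b,\epsilon',u')$ in the colouring from the introduction. For each of them, list the values of the $28(M-1)$ functions of type 4. The inner product of the two lists is
\[ \Big( \sum_{j=1}^{28} C_{(a,\epsilon),j}\, C_{(b,\epsilon'),j} \Big) \Big( \sum_{\ell=2}^M D_{u,\ell}\, D_{u',\ell} \Big). \]
If $(a,\epsilon) = (b,\epsilon')$, then $u \ne u'$ and this equals $-28$, so the pair receives $14M$ colours of type 4. Otherwise it equals $0$, so the pair receives $14(M-1)$ colours of type 4 and we need $13$ more.
\begin{itemize}
\item If $a=b$, then $\epsilon \neq \epsilon'$. The pair receives two colours of type 2 and all twelve of type 3.
\item If $a \neq b$, then the pair receives one colour of type 1, and six of type 3 since the rows of $B$ are orthogonal. It receives one colour of type 2 with $c=a$ and one with $c=b$. For each of the other three values of $c$ it receives both colours of type 2, unless $a-c = -(b-c)$. This exception occurs for exactly one of the three values, so the total is $1+6+2+4=13$.
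\end{itemize}
Thus every pair receives at least $s$ colours. Discarding surplus colours leaves an $(r,s)$-colouring of $K_{10M}$ with no monochromatic triangle, so $R(3;r,s) > 10M$.

For the upper bound, take any $(r,s)$-colouring of $K_n$ with no monochromatic triangle. The three edges of a triangle carry $3s$ colours, counted with multiplicity. This number is odd, so some colour appears on exactly one of the three edges. If a colour class $F$ has $f$ edges, then the number of triples spanning exactly one of its edges is
\[ \sum_{uv \in F} \big( n - \deg_F(u) - \deg_F(v) \big) = fn - \sum_v \deg_F(v)^2 \le fn - \frac{4f^2}{n} \le \frac{n^3}{4} - fn. \]
Summing over the colours and using $r = 2s-2$ gives
\[ \binom n3 \le \frac{rn^3}{4} - sn\binom n2 = \frac{n^2(s-n)}{2}. \]
Since $\binom n3 > \frac16 n^2(n-3)$, we conclude that $n < \frac34(s+1) = \frac{21}{2}M$.
\end{proof}

\end{document}
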